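\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\check{Q}}
\newcommand{\ca}{\check{\alpha}}
\newcommand{\crho}{\check{\rho}}
\newcommand{\wa}{\widetilde{W}}
\newcommand{\waf}{\widetilde{w}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\widehat{\mathcal{O}}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\size}{\mathsf{size}}
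\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Cas}{\mathsf{C}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Cat}{\mathrm{Cat}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}
\newcommand{\defn}[1]{\emph{#1}}

\title{Stranger Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\gcd(a,b)=1$, the average number of boxes in a simultaneous $(a,b)$-core is $(a-1)(b-1)(a+b+1)/24$, as conjectured by D.~Armstrong and proved by P.~Johnson. These cores index the cells of a variety attached both to a monomial plane curve and to a Coxeter element. We extend the formula beyond each of these two settings.

For every irreducible plane curve singularity, we show that the total size, counted by Euler characteristic, is a coefficient of the HOMFLY polynomial of its knot. For every simple group and every elliptic homogeneous affine Springer fiber of slope $\nu$, size becomes a squared distance, and we show that its stable expected value is
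\[\frac{\nu(\nu+1)}{12}\sum_{\alpha\in\Phi^+}\|\ca\|^2 .\]
We deduce this from a trace formula for all finite-dimensional representations of trigonometric Cherednik algebras. The ``strange formula'' of H.~Freudenthal and H.~de~Vries is the case of a one-dimensional representation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: Simultaneous Cores}

Write $\size(\lambda)$ for the number of boxes of a partition $\lambda$, and $\core(a,b)$ for the set of partitions having no hook of length $a$ or $b$.

\begin{theorem}[{J.~Anderson~\cite{And}; J.~Olsson and D.~Stanton~\cite{OlS}; P.~Johnson~\cite{Joh}}]\label{thm:classical}
For $\gcd(a,b)=1$, the set $\core(a,b)$ has $\frac{1}{a+b}\binom{a+b}{a}$ elements, and on this set
\[\max(\size)=\frac{(a^2-1)(b^2-1)}{24},\qquad \mathbb{E}(\size)=\frac{(a-1)(b-1)(a+b+1)}{24}.\]
\end{theorem}

The last formula was conjectured by D.~Armstrong~\cite{AHJ}. M.~Thiel and N.~Williams moved these statements to an affine Weyl group $\wa$ of rank $n$ and Coxeter number $h$. After a rigid motion, their cores are the coroot lattice points $\lambda$ of the dilated alcove $b\ac$, and in simply-laced types
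\begin{equation}\label{eq:twsize}
\size(\lambda)=\frac h2\Big\|\lambda-\frac bh\crho\Big\|^2-\frac{n(h+1)}{24}.
\end{equation}

\begin{theorem}[{M.~Thiel and N.~Williams~\cite{TW}}]\label{thm:tw}
For $\wa$ simply laced and $\gcd(h,b)=1$, the maximum, mean and variance of $\size$ on $b\ac\cap\Q$ are
\[\frac{n(b^2-1)(h+1)}{24},\quad\frac{n(b-1)(h+b+1)}{24},\quad\frac{nhb(b-1)(h+b)(h+b+1)}{1440}.\]
\end{theorem}

Their proof computes weighted Ehrhart quasipolynomials one type at a time. With E.~Stucky, they later obtained the maximum and mean in the remaining types~\cite{STW}. In type $A$, further moments and the limit law are found in~\cite{EZ,Eve}.

All of this work concerns the lattice points of a simplex. Those points index the cells of a projective variety~\cite{LS,Fan,Som}, which belongs to two much larger families. In type $A$ it is the local compactified Jacobian of the particular singularity $x^b=y^a$. In every type it is a homogeneous affine Springer fiber of the particular slope $b/h$. For other members of these families there is no simplex, and the strata need not be cells. We show that the formulas for the maximum and the mean nevertheless extend to both families.

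Counting is replaced by the Euler characteristic. For a constructible function $f$ on a complex variety $X$, set
\[\int_Xf\,d\chi:=\sum_c c\,\chi\big(f^{-1}(c)\big),\]
and let $\mathbb{E}(f)$ be this integral divided by $\chi(X)$ when $\chi(X)\ne0$. If $X$ is a union of affine cells on which $f$ is constant, then $\mathbb{E}(f)$ is the ordinary average over the cells.

\subsection{Arbitrary Plane Branches}

A \defn{plane branch} is a subalgebra $R=\C[[x,y]]\subseteq\C[[\tau]]$ of finite codimension $\delta$. Its fractional ideals, up to powers of $\tau$, form a projective variety $J(R)$. The valuations of the elements of $M\in J(R)$ trace the boundary of a partition $\lambda(M)$, and we set $\size(M):=\size(\lambda(M))$; see Section~\ref{sec:branches}. For $R=\C[[\tau^a,\tau^b]]$, the partitions that occur are the $(a,b)$-cores.

The link of $R$ is a knot. Let $P_R(v,z)$ be its HOMFLY polynomial, normalized so that the unknot gives $1$ and the link of $\C[[\tau^2,\tau^3]]$ gives $v^2(2+z^2)-v^4$. Define integers $n_k$ by
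\[P_R(v,z)=v^{2\delta}\big(n_0+n_1z^2+\cdots+n_\delta z^{2\delta}\big)+\text{higher powers of }v.\]
It is known that $n_0=\chi(J(R))>0$~\cite{FGS,Mau}, which extends J.~Anderson's count.

\begin{theorem}[Maximum $\size$ for a plane branch]\label{thm:branchmax}
The partition of a free module contains $\lambda(M)$ for every $M\in J(R)$, with equality only when $M$ is free. Its size is the coefficient of $z^2$ in the Conway polynomial $P_R(1,z)$.
\end{theorem}

\begin{theorem}[Expected $\size$ for a plane branch]\label{thm:branchmean}
For every plane branch $R$,
\[\int_{J(R)}\size\,d\chi=n_1,\qquad\text{so that}\qquad\mathbb{E}(\size)=\frac{n_1}{n_0}.\]
More precisely, counting the boxes diagonal by diagonal gives
\[\int_{J(R)}\ \sum_{(i,j)\in\lambda(M)}q^{i-j}\,d\chi=\sum_{k\ge1}n_k\,(q-2+q^{-1})^{k-1}.\]
\end{theorem}

By V.~Shende's theorem~\cite{She}, $n_k$ is the multiplicity of the closure of the locus of curves with $\delta-k$ nodes in a versal deformation of $R$. Thus the number of cores counts nearby curves of genus zero, and the total number of their boxes counts nearby curves of genus one.

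\begin{example}\label{ex:4613}
For $R=\C[[\tau^4,\tau^6+\tau^7]]$, J.~Piontkowski showed that $23$ partitions occur, each on an affine cell~\cite{Pio}. Their sizes are
\[0,1,2,2,3,3,3,4,5,5,5,6,7,8,8,10,10,12,12,14,17,17,25,\]
with sum $179$. The link is the $(2,13)$-cable of the trefoil, whose HOMFLY polynomial begins $v^{16}(23+179z^2+\cdots)$~\cite{ObS}.
\end{example}

\subsection{Arbitrary Slopes}

Let $G$ be a simply connected simple complex group with root system $\Phi$, not necessarily simply laced. Let $\gamma$ be an elliptic homogeneous element of slope $\nu>0$ in its loop algebra, and let $\Gr_\gamma$ be its affine Springer fiber. The definitions are recalled in Section~\ref{sec:background}. The denominator of $\nu$ may be any elliptic regular number; in type $E_8$, for instance, there are twelve of these, of which the Coxeter number is one.

Each point of $\Gr_\gamma$ is a vertex of the Bruhat--Tits building, and we write $\dist$ for its distance from $\nu\crho$. By~\eqref{eq:twsize}, the statistic $\dist^2$ generalizes $\size$ up to an affine change of scale.

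\begin{theorem}[Maximum at an arbitrary slope]\label{thm:slopemax}
The maximum of $\dist^2$ on $\Gr_\gamma$ is $\nu^2\|\crho\|^2$. It is attained exactly at the regular points.
\end{theorem}

A finite quotient $A$ of $\Q$ acts on $\Gr_\gamma$ and preserves $\dist$. The action is trivial at the Coxeter slopes $b/h$. For a character $\kappa$ of $A$, let $\chi_\kappa$ be the Euler characteristic of the $\kappa$-isotypic part of compactly supported cohomology. The \defn{stable} case is $\chi_1(X)=\chi(X/A)$. Define
\[u(1):=\frac1{12},\qquad u(\zeta):=\frac{1}{2-\zeta-\zeta^{-1}}\quad\text{for }\zeta\in\C^*\setminus\{1\}.\]

\begin{theorem}[Expected value at an arbitrary slope]\label{thm:slopemean}
We have
\[\int_{\Gr_\gamma/A}\dist^2\,d\chi=\chi(\Gr_\gamma/A)\cdot\frac{\nu(\nu+1)}{12}\sum_{\alpha\in\Phi^+}\|\ca\|^2.\]
More generally, for every character $\kappa$ of $A$,
\[\int_{\Gr_\gamma}\dist^2\,d\chi_\kappa=\chi_\kappa(\Gr_\gamma)\cdot\nu(\nu+1)\sum_{\alpha\in\Phi^+}\|\ca\|^2\,u\big(\kappa(\ca)\big).\]
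\end{theorem}

The weights in these sums are Euler characteristics of Hessenberg varieties, and we compute none of them. Instead, we prove a statement about the trigonometric Cherednik algebra $\HH_\nu$, where now $\alpha\mapsto\nu_\alpha$ may be any $W$-invariant complex function on $\Phi$. This algebra contains $\C[\Q]$ and a Casimir element $\Cas$, whose eigenvalues are the squared lengths of the weights of a module. On an irreducible finite-dimensional module, the eigenvalues of $\Q$ form a single $W$-orbit of characters, called its \defn{support}.

\begin{theorem}[Expected value on an arbitrary module]\label{thm:modulemean}
Let $M$ be a finite-dimensional $\HH_\nu$-module supported on the orbit of $\kappa$. Then
\[\tr(\Cas\mid M^W)=\dim M^W\cdot\sum_{\alpha\in\Phi^+}\|\ca\|^2\,\nu_\alpha(\nu_\alpha+1)\,u\big(\kappa(\ca)\big).\]
If $\kappa=1$, then for every $w\in W$,
\[\tr(w\Cas\mid M)=\frac1{12}\sum_{\alpha\in\Phi^+}\|\ca\|^2\,\nu_\alpha\tr\big(w(\nu_\alpha+s_\alpha)\mid M\big).\]
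\end{theorem}

When $\kappa=1$, the space $M^W$ also carries an action of $\mathfrak{sl}_2$, with Cartan element $\eu$.

\begin{theorem}[Variance on a module with trivial support]\label{thm:variance}
If $M$ is finite-dimensional, supported at $1$, and $M^W\neq0$, then the eigenvalues of $\Cas$ on $M^W$ have variance
\[\frac{\tr(\eu^2\mid M^W)}{\dim M^W}\cdot\frac1{60n}\sum_{\alpha\in\Phi^+}\|\ca\|^4\,\nu_\alpha(\nu_\alpha+1).\]
\end{theorem}

Theorem~\ref{thm:tw} is the case $\nu=b/h$ (Section~\ref{sec:examples}), and the strange formula is the case of a one-dimensional module (Section~\ref{sec:strange}). Our arguments do not distinguish between Cartan types.

\subsection{Proof Strategy and Summary}

For plane branches, we count pairs consisting of a module and one of its elements in two ways. This expresses the Euler characteristics of the Hilbert schemes of $R$ in terms of the partitions $\lambda(M)$, and D.~Maulik's theorem~\cite{Mau} then supplies the knot. The double count adapts the classical computation of the zeta function of an order one ideal class at a time~\cite{Gal,Sto}; for monomial curves, compare~\cite{ORS}. Other connections between cores, $q$-Catalan numbers and second moments appear in~\cite{Joh,TWP}.

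For modules, we use the well-known identification of $\Cas$ with the Calogero--Sutherland Hamiltonian, whose potential is built from
\begin{equation}\label{eq:bernoulli}
\frac1{4\sinh^2(x/2)}=\frac1{x^2}-\frac1{12}+\frac{x^2}{240}-\cdots.
\end{equation}
After completion, $\HH_\nu$ contains a rational Cherednik algebra~\cite{Che,Eti,VV}, whose grading is inner. Our observation is that every term of~\eqref{eq:bernoulli} except the constant therefore has trace zero. This is the source of the denominator $24$, and the next term is the source of $1440$. The work of A.~Oblomkov and Z.~Yun~\cite{OY,Yun} carries the result to $\Gr_\gamma$.

We do not obtain a common generalization of Theorems~\ref{thm:branchmean} and~\ref{thm:slopemean}: inhomogeneous elements outside type $A$ are left open.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:branches} treats plane branches. Section~\ref{sec:cherednik} puts $\Cas$ into a normal form, and Section~\ref{sec:calculations} takes its traces. Section~\ref{sec:slopes} treats arbitrary slopes, and Section~\ref{sec:open} lists open problems.

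\section{Affine Weyl Groups and Affine Springer Fibers}\label{sec:background}

\subsection{Root Systems}

Let $\Phi$ be an irreducible reduced root system in a Euclidean space $V$ of dimension $n$. It has positive roots $\Phi^+$, simple roots $\alpha_1,\dots,\alpha_n$, and highest root $\theta$, with $\|\theta\|^2=2$. The coroots $\ca=2\alpha/\|\alpha\|^2$ span the lattice $\Q$. The half-sums of the positive roots and coroots are $\rho$ and $\crho$. The Weyl group is $W$, and $\wa=W\ltimes\Q$.

An \defn{affine root} $\alpha+k$, with $\alpha\in\Phi$ and $k\in\Z$, is the function $y\mapsto\langle y,\alpha\rangle+k$ on $V$. The simple affine roots are the $\alpha_i$ and $-\theta+1$. They are all nonnegative exactly on the fundamental alcove $\ac$.

\subsection{The Statistic $\dist$}

Let $F=\C((t))$, and let $\g=\mathfrak t\oplus\bigoplus\g_\alpha$ be the Lie algebra of $G$. A point $y\in V$ grades the loop algebra by giving $\mathfrak t\,t^k$ degree $k$ and $\g_\alpha t^k$ degree $\langle y,\alpha\rangle+k$. The part of nonnegative degree is the Lie algebra of a \defn{parahoric subgroup} $P_y\subset G(F)$. The part of degree zero is the Lie algebra of a Levi subgroup $G_y\subset P_y$.

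The affine Grassmannian $\Gr$ is the set of conjugates of $P_0$. The affine flag variety $\Fl$ is the set of conjugates of $P_y$, for $y$ in the interior of $\ac$. It has a natural projection to $\Gr$.

Fix a rational number $\nu>0$ and put $x:=\nu\crho$. The grading defined by $x$ gives an action of $\C^*$ on $\Gr$ and on $\Fl$. By the Bruhat decomposition, every $P_x$-orbit on $\Gr$ contains a point $P_\lambda$ with $\lambda\in\Q$, and $\lambda$ is unique up to the stabilizer of $x$ in $\wa$.

\begin{definition}
On the $P_x$-orbit of $P_\lambda$, set $\dist:=\|x-\lambda\|$.
\end{definition}

In the same way, every $P_x$-orbit on $\Fl$ contains the parahoric subgroup of an alcove $\waf\ac$. The vector $\waf^{-1}(x)$ depends only on the orbit, and its length is the value of $\dist$ on the image of that orbit in $\Gr$.

\subsection{Affine Springer Fibers}

An element $\gamma\in\g\otimes F$ is \defn{homogeneous of slope $\nu$} if it has degree $\nu$ in the grading defined by $x$. It is \defn{elliptic} if it is regular semisimple and lies in no proper parabolic subalgebra of $\g\otimes F$. For such $\gamma$, the \defn{affine Springer fibers}
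\[\Gr_\gamma:=\{P\in\Gr:\gamma\in\operatorname{Lie}P\},\qquad\Fl_\gamma:=\{P\in\Fl:\gamma\in\operatorname{Lie}P\}\]
are projective varieties. A point $P\in\Gr_\gamma$ is \defn{regular} if $\gamma$ has regular image in the reductive quotient of $\operatorname{Lie}P$, which is isomorphic to $\g$. Regular points always exist~\cite{KL}.

The centralizer of $\gamma$ is a maximal torus over $F$, whose type is an element $w\in W$ without nonzero fixed vectors. Its group of $F$-points is the product of a pro-unipotent group and a finite group
\[A\cong\Q/(1-w)\Q.\]
The group $A$ lies in $G_x$, so it commutes with $\C^*$ and preserves $\dist$. We view its characters as characters of $\Q$, well defined up to $W$. See~\cite[\S3]{OY}.

\subsection{Cores}\label{sec:cores}

Let $\nu=b/h$ with $\gcd(h,b)=1$, and take
\[\gamma=e_{\alpha_1}+\cdots+e_{\alpha_n}+t^be_{-\theta},\]
where $e_\alpha$ spans $\g_\alpha$. Here $G_x$ is a maximal torus and $A$ is the center of $G$. The $\C^*$-fixed points of $\Gr$ are the $P_\lambda$, and $P_\lambda\in\Gr_\gamma$ exactly when $\lambda\in b\ac$. A variety has the same Euler characteristic as its $\C^*$-fixed locus, so for any function $f$,
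\begin{equation}\label{eq:coxeter}
\int_{\Gr_\gamma}f(\dist)\,d\chi=\sum_{\lambda\in b\ac\cap\Q}f\Big(\Big\|\lambda-\frac bh\crho\Big\|\Big).
\end{equation}

\section{The Statistic $\size$ for Plane Branches}\label{sec:branches}

\subsection{From Modules to Partitions}

Fix a plane branch $R$, and write $\N=\{0,1,2,\dots\}$. A \defn{fractional ideal} is a nonzero finitely generated $R$-submodule $M\subset\C((\tau))$. Let $\val(M)\subset\Z$ be the set of valuations of its nonzero elements, and put
\[\ind(M):=|\val(M)\setminus\N|-|\N\setminus\val(M)|.\]
Then $\ind(R)=-\delta$ and $\ind(\tau M)=\ind(M)-1$. For $M'\subseteq M$, we have $\dim M/M'=\ind(M)-\ind(M')$.

\begin{definition}
Let $J=J(R)$ be the set of fractional ideals of index zero. For $M\in J$, the partition $\lambda(M)=(\lambda_1\ge\lambda_2\ge\cdots)$ is determined by
\[\val(M)=\{i-1-\lambda_i:i\ge1\}.\]
\end{definition}

Let $s\in M\in J$ have minimal valuation $k$. Then $k\le0$, and $Rs\subseteq M$ gives $-\delta-k\le0$. Since $R\supseteq\tau^{2\delta}\C[[\tau]]$, it follows that
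\begin{equation}\label{eq:bounded}
\tau^{2\delta}\C[[\tau]]\subseteq M\subseteq\tau^{-\delta}\C[[\tau]].
\end{equation}
So $J$ is a closed subvariety of a Grassmannian, and $\lambda(M)$ records the Schubert cell containing $M$.

\begin{remark}\label{rem:sl}
Choose $\tau$ so that $R=\C[[t,y]]$ with $t=\tau^a$. Then $J$ is the affine Springer fiber, for $\mathrm{SL}_a$, of the traceless part of multiplication by $y$ on $\C((\tau))\cong F^a$. This element need not be homogeneous. Each $\lambda(M)$ is an $a$-core, because $\val(M)+a\subseteq\val(M)$.
\end{remark}

From now on, write
\[z^2:=q-2+q^{-1},\qquad B_\lambda(q):=\sum_{(i,j)\in\lambda}q^{i-j}.\]

\begin{lemma}\label{lem:boundary}
For $M\in J$, we have
\[(1-q)\sum_{k\in\val(M)}q^k=1+z^2B_{\lambda(M)}(q).\]
\end{lemma}

\begin{proof}
For each $i\geq1$,
\[q^{i-1-\lambda_i}=q^{i-1}+(q^{-1}-1)\sum_{j=1}^{\lambda_i}q^{i-j}.\]
Sum over $i$ and multiply by $1-q$.
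\end{proof}

\subsection{From Partitions to Ideals}

Let $\Hilb^\ell(R)$ be the variety of ideals of codimension $\ell$ in $R$.

\begin{proposition}\label{prop:double}
For every $\ell\ge0$,
\[\chi\big(\Hilb^\ell(R)\big)=\chi\big(\{M\in J:\ell-\delta\in\val(M)\}\big).\]
\end{proposition}

\begin{proof}
Put $k:=\ell-\delta$. The ring $R$ is Gorenstein, so $I\mapsto(R:I)$ is an involution on fractional ideals that reverses inclusions and preserves their codimensions. It is algebraic, being orthogonal complement for a residue pairing. For $I\in\Hilb^\ell(R)$, the module $(R:I)$ contains $R$ and has index $k$. Hence $I\mapsto\tau^k(R:I)$ identifies $\Hilb^\ell(R)$ with
\[X:=\{M\in J:\tau^k\in M\}.\]

Let $U$ be the quotient of the group $1+\tau\C[[\tau]]$ by $1+\tau^{3\delta+1}\C[[\tau]]$. As a variety, $U$ is an affine space. By~\eqref{eq:bounded} it acts on $J$, and since $k\geq-\delta$ the variety
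\[Y:=\{(f,M)\in U\times J:\tau^kf\in M\}\]
is well defined. The map $(f,M)\mapsto(f,f^{-1}M)$ is an isomorphism $Y\cong U\times X$, so $\chi(Y)=\chi(X)$.

On the other hand, the fiber of $Y$ over $M\in J$ is cut out of $U$ by affine linear equations. It is nonempty exactly when $k\in\val(M)$, and then its Euler characteristic is $1$. Thus $\chi(Y)=\chi(\{M\in J:k\in\val(M)\})$.
\end{proof}

\subsection{Theorem~\ref{thm:branchmean}: Expected $\size$}

We use the lowest-order part of a conjecture of A.~Oblomkov and V.~Shende~\cite{ObS}.

\begin{theorem}[{D.~Maulik~\cite{Mau}}]\label{thm:maulik}
For every plane branch $R$,
\[(1-q)\sum_{\ell\ge0}\chi\big(\Hilb^\ell(R)\big)\,q^{\ell-\delta}=\sum_{k=0}^\delta n_kz^{2k}.\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:branchmean}]
By~\eqref{eq:bounded}, every element of $\val(M)$ is at least $-\delta$. Combining Theorem~\ref{thm:maulik}, Proposition~\ref{prop:double} and Lemma~\ref{lem:boundary} therefore gives
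\[\sum_kn_kz^{2k}=\int_J(1-q)\sum_{k\in\val(M)}q^k\,d\chi=\chi(J)+z^2\int_JB_{\lambda(M)}(q)\,d\chi.\]
Setting $q=1$ shows that $\chi(J)=n_0$. Cancel this term and divide by $z^2$ to obtain the refined formula. Setting $q=1$ once more gives $\int_J\size\,d\chi=n_1$.
\end{proof}

For $R=\C[[\tau^a,\tau^b]]$, scaling $\tau$ gives an action of $\C^*$ on $J$ that preserves $\lambda(M)$. Its fixed points are the monomial modules, one for each $(a,b)$-core. The HOMFLY polynomial of the torus knot (see~\cite{ObS}) gives
\[\sum_kn_kz^{2k}=\Cat_{a,b}(q):=\prod_{i=1}^{a-1}\frac{q^{(b+i)/2}-q^{-(b+i)/2}}{q^{(1+i)/2}-q^{-(1+i)/2}}.\]

\begin{corollary}[A $q$-analogue of D.~Armstrong's formula]
For $\gcd(a,b)=1$,
\[\sum_{\lambda\in\core(a,b)}\ \sum_{(i,j)\in\lambda}q^{i-j}=\frac{\Cat_{a,b}(q)-\Cat_{a,b}(1)}{q-2+q^{-1}}.\]
\end{corollary}

Dividing by $\Cat_{a,b}(1)$ and letting $q\to1$ gives $\frac1{24}\sum_{i=1}^{a-1}\big((b+i)^2-(1+i)^2\big)$, which is the mean in Theorem~\ref{thm:classical}.

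\subsection{Theorem~\ref{thm:branchmax}: Maximum $\size$}

This is a short consequence of two known properties of plane branches. The free modules are dense in $J$~\cite{AIK,Reg}, and the Conway polynomial is~\cite{CDG}
\begin{equation}\label{eq:alexander}
P_R(1,z)=(1-q)\sum_{k\in\val(R)}q^{k-\delta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:branchmax}]
Every free module in $J$ has valuation set $\val(R)-\delta$; let $\mu$ be the corresponding partition. The inequality $\lambda_i(M)\le\mu_i$ says that the image of $M$ modulo $\tau^{i-1-\mu_i}\C[[\tau]]$ has dimension at most $i-1$. This is a closed condition, so by density it holds on all of $J$.

If $\lambda(M)=\mu$, then $M$ has an element $s$ of valuation $-\delta$. The submodule $Rs$ has index zero, and so equals $M$. Finally, Lemma~\ref{lem:boundary} and~\eqref{eq:alexander} give $P_R(1,z)=1+z^2B_\mu(q)$. The coefficient of $z^2$ is therefore $B_\mu(1)=\size(\mu)$.
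\end{proof}

\section{The Statistic $\size$ as an Operator}\label{sec:cherednik}

In this section and the next, $\nu$ is any $W$-invariant function $\Phi\to\C$. Sums over $\alpha$ run over $\Phi^+$.

\subsection{Trigonometric Cherednik Algebras}

Let $\C[\Q]$ have basis $e^\lambda$, for $\lambda\in\Q$. The group $\wa$ acts on it, with translation by $\lambda$ acting as multiplication by $e^\lambda$. For $\xi\in V$, define $\partial_\xi e^\lambda:=\langle\xi,\lambda\rangle e^\lambda$ and
\[D_\xi:=\partial_\xi-\sum_\alpha\nu_\alpha\langle\xi,\ca\rangle\Big(\frac{1}{1-e^{-\ca}}(1-s_\alpha)-\frac12\Big).\]
The \defn{trigonometric Cherednik algebra} $\HH_\nu$ is generated by $\wa$ and the operators $D_\xi$, which commute with one another~\cite{Che}. Identify $D_\xi$ with the linear function $\langle\xi,\cdot\rangle$ on $V$. The remaining defining relations are then
\begin{equation}\label{eq:relations}
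s\,\xi-(\xi\circ s)\,s=\nu_\alpha\langle\xi,\ca\rangle,
\end{equation}
where $s$ is the reflection in a simple affine root $\alpha+k$.

A \defn{weight} of a module is a vector $y\in V\otimes\C$ such that $\xi\mapsto\langle\xi,y\rangle$ is a joint eigenvalue of the $D_\xi$. Fix an orthonormal basis $\xi_1,\dots,\xi_n$ of $V$, and put
\[\Cas:=\sum_iD_{\xi_i}^2.\]
This element commutes with $W$, and its eigenvalue at the weight $y$ is $\langle y,y\rangle$.

\subsection{Completions}

View $\C[\Q]$ as the ring of functions on the torus $\operatorname{Hom}(\Q,\C^*)$. Let $O$ be a $W$-orbit in this torus, with ideal $\m$. A finite-dimensional module is \defn{supported on $O$} if $\m$ acts nilpotently. For $f\in\C[\Q]$,
\begin{equation}\label{eq:commutator}
D_\xi f-fD_\xi=\partial_\xi(f)-\sum_\alpha\nu_\alpha\langle\xi,\ca\rangle\frac{f-s_\alpha(f)}{1-e^{-\ca}}\,s_\alpha.
\end{equation}
If $f\in\m^j$, then the coefficients on the right lie in $\m^{j-1}$. The vectors killed by a power of $\m$ therefore form a submodule, so every finite-dimensional module is a direct sum of modules supported on single orbits.

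Let $\OO=\prod_{\kappa\in O}\OO_\kappa$ be the $\m$-adic completion of $\C[\Q]$. Let $\widehat\HH$ be the algebra of operators on $\OO$ generated by $\OO$, $W$ and the $D_\xi$.

\begin{lemma}\label{lem:extend}
On a finite-dimensional module $M$ supported on $O$, the action of $\HH_\nu$ extends to $\widehat\HH$.
\end{lemma}

\begin{proof}
By~\eqref{eq:relations} and~\eqref{eq:commutator}, every element of $\widehat\HH$ is a finite sum $\sum f_{w,I}\,w\,D^I$, where $f_{w,I}\in\OO$, $w\in W$, and $D^I$ is a monomial in the $D_{\xi_i}$. The expression is unique, since $D^I$ has leading term $\partial^I$. The element lies in $\HH_\nu$ when its coefficients lie in $\C[\Q]$.

The ring $\OO$ acts on $M$ through a quotient $\C[\Q]/\m^N$, so each such sum acts on $M$. By~\eqref{eq:commutator}, the coefficients of a product depend $\m$-adically continuously on those of its factors. Since $\C[\Q]$ is dense in $\OO$, the action respects products.
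\end{proof}

For $\lambda\in\Q$, let $x_\lambda\in\OO$ have component $\log(e^\lambda/\kappa(\lambda))$ at $\kappa$. Extend this linearly to $\lambda\in V$. Each $\OO_\kappa$ is then the power series ring in $x_i:=x_{\xi_i}$, and $\partial_{\xi_i}=\partial/\partial x_i$. Let $\epsilon_\alpha\in\OO$ be the idempotent that equals $1$ exactly at those $\kappa\in O$ with $\kappa(\ca)=1$. The reflection $s_\alpha$ fixes each of these points. Define
\[T_\xi:=\partial_\xi-\sum_\alpha\nu_\alpha\langle\xi,\ca\rangle\frac{\epsilon_\alpha}{x_{\ca}}(1-s_\alpha).\]
The poles cancel in $T_\xi-D_\xi$, so $T_\xi\in\widehat\HH$. On $\OO_\kappa$, the operator $T_\xi$ is C.~Dunkl's operator~\cite{Dun} for the root system $\{\ca:\kappa(\ca)=1\}$. Put
\[L:=\sum_iT_{\xi_i}^2,\qquad r^2:=\sum_ix_i^2,\qquad\eu:=\tfrac14[L,r^2].\]
These three elements of $\widehat\HH$ commute with $W$. By~\cite{Hec},
\[\eu=\sum_ix_i\partial_{\xi_i}+\frac n2-\sum_\alpha\nu_\alpha\epsilon_\alpha,\]
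and $(r^2/2,\ \eu,\ -L/2)$ is an $\mathfrak{sl}_2$-triple. The last sum is a constant, being a $W$-invariant function on $O$.

Say that $Z\in\widehat\HH$ has \defn{degree} $j$ if $[\eu,Z]=jZ$. The $x_i$ have degree $1$, the operator $L$ has degree $-2$, and the elements of $W$ and the idempotents of $\OO$ have degree $0$. An element of nonzero degree is a multiple of a commutator, which gives the following.

\begin{lemma}\label{lem:traceless}
An element of nonzero degree has trace zero on every finite-dimensional $\widehat\HH$-module.\qed
\end{lemma}

\subsection{A Normal Form for $\Cas$}

Write $S_\alpha:=e^{\ca}-2+e^{-\ca}=4\sinh^2(\ca/2)$, and define
\[U_\alpha:=\frac{\epsilon_\alpha}{x_{\ca}^2}-\frac1{S_\alpha}.\]
By~\eqref{eq:bernoulli}, $U_\alpha$ lies in $\OO$, and its constant term at $\kappa$ is $u(\kappa(\ca))$.

\begin{proposition}\label{prop:normal}
There is a $W$-invariant unit $\varphi\in\OO$ such that, in $\widehat\HH$,
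\[\varphi\,\Cas\,\varphi^{-1}=L+\sum_\alpha\|\ca\|^2\,\nu_\alpha\,U_\alpha\,(\nu_\alpha+s_\alpha).\]
\end{proposition}

\begin{proof}
We work in the algebra generated by $W$, the $\partial_\xi$, and the total ring of fractions of $\OO$. Let $\partial^2:=\sum_i\partial_{\xi_i}^2$ and $\rho_\nu:=\frac12\sum_\alpha\nu_\alpha\ca$. The standard formulas for the two Laplacians~\cite{Sch,Dun} are
\begin{align*}
\Cas&=\Big(\partial^2-\sum_\alpha\nu_\alpha\coth(\ca/2)\,\partial_{\ca}+\langle\rho_\nu,\rho_\nu\rangle\Big)+\sum_\alpha\frac{\nu_\alpha\|\ca\|^2}{S_\alpha}(1-s_\alpha),\\
L&=\Big(\partial^2-\sum_\alpha\frac{2\nu_\alpha\epsilon_\alpha}{x_{\ca}}\,\partial_{\ca}\Big)+\sum_\alpha\frac{\nu_\alpha\|\ca\|^2\epsilon_\alpha}{x_{\ca}^2}(1-s_\alpha).
\end{align*}
Let $S_\alpha^0\in\OO$ be the lowest-order term of $S_\alpha$. At $\kappa$, it equals $x_{\ca}^2$ if $\kappa(\ca)=1$, and it is a nonzero constant otherwise. Consider the formal products
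\[\psi:=\prod_\alpha S_\alpha^{-\nu_\alpha/2},\qquad\psi_0:=\prod_\alpha(S^0_\alpha)^{-\nu_\alpha/2}.\]
Conjugation by $\psi$ means the automorphism that fixes functions and $W$ and sends $\partial_\xi$ to $\partial_\xi-\partial_\xi(\log\psi)$. It is well defined because $d\log\psi$ is closed and $W$-invariant. The same applies to $\psi_0$.

By~\cite[Part I, Theorem 2.1.1]{HS}, conjugation by $\psi$ takes the first bracketed operator to
\[\partial^2-\sum_\alpha\frac{\nu_\alpha(\nu_\alpha+1)\|\ca\|^2}{S_\alpha}.\]
The rational limit of this identity, applied at each $\kappa$, says that conjugation by $\psi_0$ takes the second bracketed operator to the same expression with $\epsilon_\alpha/x_{\ca}^2$ in place of $1/S_\alpha$. Restoring the reflection terms,
\begin{align*}
\psi\,\Cas\,\psi^{-1}&=\partial^2-\sum_\alpha\frac{\|\ca\|^2\nu_\alpha}{S_\alpha}(\nu_\alpha+s_\alpha),\\
\psi_0L\psi_0^{-1}&=\partial^2-\sum_\alpha\frac{\|\ca\|^2\nu_\alpha\epsilon_\alpha}{x_{\ca}^2}(\nu_\alpha+s_\alpha).
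\end{align*}
Subtract, and conjugate by $\psi_0^{-1}$. This gives the claim with
\[\varphi:=\prod_\alpha(S_\alpha/S_\alpha^0)^{-\nu_\alpha/2}.\]
Each $S_\alpha/S^0_\alpha$ is a power series with constant term $1$, and $W$ permutes these series. So $\varphi$ is a $W$-invariant unit of $\OO$.
\end{proof}

\section{Calculations}\label{sec:calculations}

Let $M$ be a finite-dimensional module supported on $O$. By Lemma~\ref{lem:extend}, the identity of Proposition~\ref{prop:normal} holds on $M$, where only finitely many homogeneous terms of each $U_\alpha$ act nontrivially.

\subsection{Theorem~\ref{thm:modulemean}: Expected Value}

\begin{proof}
Let $w\in W$. Since $\varphi$ commutes with $w$, we have $\tr(w\Cas)=\tr(w\varphi\Cas\varphi^{-1})$. By Lemma~\ref{lem:traceless}, only the terms of degree zero contribute. Writing $U^0_\alpha$ for the function $\kappa\mapsto u(\kappa(\ca))$ on $O$, we obtain
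\begin{equation}\label{eq:trace}
\tr(w\Cas\mid M)=\sum_\alpha\|\ca\|^2\nu_\alpha\tr\big(w\,U^0_\alpha\,(\nu_\alpha+s_\alpha)\mid M\big).
\end{equation}
If $O=\{1\}$, then $U_\alpha^0=1/12$, and this is the second assertion.

In general, average~\eqref{eq:trace} over $w$. This replaces $w$ by the projection $\mathbf e$ onto $M^W$. Since $s_\alpha\mathbf e=\mathbf e$, cyclicity of the trace gives
\[\tr(\Cas\mid M^W)=\tr\Big(\sum_\alpha\|\ca\|^2\nu_\alpha(\nu_\alpha+1)\,U^0_\alpha\,\mathbf e\ \Big|\ M\Big).\]
The function multiplying $\mathbf e$ is $W$-invariant, hence constant on $O$. This proves the first assertion.
\end{proof}

\subsection{Theorem~\ref{thm:variance}: Variance}

\begin{proof}
Let $\mu$ be the mean of the eigenvalues of $\Cas$ on $M^W$. By Proposition~\ref{prop:normal} and~\eqref{eq:bernoulli}, on $M^W$ we have
\[\varphi(\Cas-\mu)\varphi^{-1}=L+p_2+p_4+\cdots,\]
where $p_j$ is a $W$-invariant polynomial of degree $j$ in the $x_i$, and
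\[p_2=-\frac1{240}\sum_\alpha\|\ca\|^2\nu_\alpha(\nu_\alpha+1)\,x_{\ca}^2.\]
As $\Phi$ is irreducible, $p_2$ is a multiple of $r^2$. Comparing the traces of these two quadratic forms gives
\[p_2=-\frac{K}{240n}\,r^2,\qquad\text{where }K:=\sum_\alpha\|\ca\|^4\nu_\alpha(\nu_\alpha+1).\]
The part of degree zero in $(L+p_2+p_4+\cdots)^2$ is $Lp_2+p_2L$. Lemma~\ref{lem:traceless}, applied after multiplying by $\mathbf e$, therefore gives
\[\tr\big((\Cas-\mu)^2\mid M^W\big)=-\frac K{120n}\tr(Lr^2\mid M^W).\]
Any $\mathfrak{sl}_2$-triple $(E,H,F)$ of matrices satisfies
\[\tr(H^2)=\tr(H[E,F])=\tr([H,E]F)=2\tr(EF).\]
Hence $\tr(Lr^2\mid M^W)=-2\tr(\eu^2\mid M^W)$, and the theorem follows.
\end{proof}

\subsection{The Strange Formula}\label{sec:strange}

Let $g=1+\langle\rho,\theta\rangle$ be the dual Coxeter number, and take $\nu_\alpha=\|\alpha\|^2/2g$. Each simple affine root $\alpha+k$ takes the value $\nu_\alpha$ at $\rho/g$. By~\eqref{eq:relations}, there is therefore a one-dimensional module of weight $\rho/g$ on which $\wa$ acts trivially.

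Now $\|\ca\|^2\nu_\alpha=2/g$, while $|\Phi^+|=nh/2$ and $\sum_\alpha\|\alpha\|^2=ng$. For this module, Theorem~\ref{thm:modulemean} reads
\[\frac{\|\rho\|^2}{g^2}=\frac1{6g}\sum_\alpha(\nu_\alpha+1)=\frac{n(h+1)}{12g}.\]
This is the strange formula $\|\rho\|^2/2g=n(h+1)/24$ of H.~Freudenthal and H.~de~Vries. In~\cite{TW} it supplies the constant term of the expected size; here the two formulas are instances of the same theorem.

\section{Arbitrary Slopes}\label{sec:slopes}

We return to an elliptic homogeneous element $\gamma$ of slope $\nu$.

\subsection{Theorem~\ref{thm:slopemax}: Maximum}

\begin{proof}
Let $P\in\Gr_\gamma$. Conjugate by an element of $P_x$ to move $P$ to some $P_\lambda$. Then conjugate by a lift of an element of $\wa$ that takes $\lambda$ to $0$ and $x$ to a dominant vector $y$. Thus $\dist(P)=\|y\|$, and $\gamma$ has become an element $\gamma'+\gamma''\in\g[[t]]$. In the grading defined by $y$, the term $\gamma'$ has degree $\nu$ and all terms of $\gamma''$ have larger degree. Since $P_x$ acts on leading terms through $G_x$, the element $\gamma'$ is conjugate to $\gamma$. In particular, it is elliptic.

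Fix $i$. The roots in which $\alpha_i$ has nonpositive coefficient define a proper parabolic subalgebra, which cannot contain $\gamma'$. So $\gamma'$ has a nonzero component in some $\g_\alpha t^k$, where $k\ge0$ and $\alpha$ is a positive root involving $\alpha_i$. Hence
\begin{equation}\label{eq:box}
0\le\langle y,\alpha_i\rangle\le\langle y,\alpha\rangle=\nu-k\le\nu.
\end{equation}
Both $y$ and $\nu\crho-y$ are therefore dominant. Dominant vectors have nonnegative inner product, so $\|y\|\le\nu\|\crho\|$, with equality exactly when $y=\nu\crho$.

The reduction of $\gamma'+\gamma''$ modulo $t$ lies in the sum of the $\g_\alpha$ with $\langle y,\alpha\rangle\ge\nu$. All of these roots are positive, so the reduction is regular exactly when its component in every $\g_{\alpha_i}$ is nonzero. If it is regular, then $\langle y,\alpha_i\rangle\ge\nu$ for all $i$, and $y=\nu\crho$ by~\eqref{eq:box}. Conversely, if $y=\nu\crho$, then~\eqref{eq:box} forces $\alpha=\alpha_i$ and $k=0$ for each $i$, so the reduction is regular. Since regular points exist, the bound is attained.
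\end{proof}

\subsection{Theorem~\ref{thm:slopemean}: Expected Value}

Let $M_\gamma$ be the $\C^*$-equivariant cohomology of $\Fl_\gamma$, specialized at a nonzero value of the equivariant parameter. By localization, $M_\gamma$ is the cohomology of the fixed locus $\Fl_\gamma^{\C^*}$. We need the following known results.

\begin{theorem}\label{thm:known}
Let $\gamma$ be elliptic and homogeneous of slope $\nu$.
\begin{enumerate}
\item \textup{(A.~Oblomkov and Z.~Yun~\cite[\S7]{OY}; see also~\cite{VV}.)} The Springer action of $\wa$ and the normalized equivariant Chern classes of the tautological line bundles make $M_\gamma$ an $\HH_\nu$-module with constant parameter $\nu$. The action preserves the parity of cohomological degree and commutes with $A$. The cohomology of the fixed points in the $P_x$-orbit of $\waf\ac$ has the single weight $\waf^{-1}(x)$.
\item \textup{(M.~Goresky, R.~Kottwitz and R.~MacPherson~\cite{GKM}.)} The cohomology of $\Fl_\gamma$ is pure, so $\Fl_\gamma$ is equivariantly formal.
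\item \textup{(Z.~Yun~\cite{Yun}.)} On the $\kappa$-isotypic part of $H^*(\Fl_\gamma)$, the algebra $\C[\Q]^W$ acts by evaluation at $\kappa$.
\end{enumerate}
\end{theorem}

A different convention in (3) replaces $\kappa$ by $\kappa^{-1}$. This does not affect our formula, since $u(\zeta)=u(\zeta^{-1})$.

\begin{proof}[Proof of Theorem~\ref{thm:slopemean}]
Let $M^+$ and $M^-$ be the even and odd parts of the $\kappa$-isotypic component of $M_\gamma$. By (1), they are finite-dimensional $\HH_\nu$-modules. By (2), the filtration of $M_\gamma$ by cohomological degree has associated graded $H^*(\Fl_\gamma)$, as a representation of $\wa\times A$. So (3) shows that $M^+$ and $M^-$ are supported on the orbit of $\kappa$.

The map $\Fl_\gamma\to\Gr_\gamma$ is a base change of the Grothendieck--Springer resolution. By classical Springer theory, pullback identifies the equivariant cohomology of $\Gr_\gamma$ with the $W$-invariants in that of $\Fl_\gamma$. After localization, pullback thus gives
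\[H^*\big(\Gr_\gamma^{\C^*}\big)\cong M_\gamma^W.\]
Let $X_c\subseteq\Gr_\gamma$ be the locus where $\dist^2=c$. By (1), $\Cas$ has the single eigenvalue $c$ on the classes pulled back from $X_c^{\C^*}$. Since $A$ commutes with $\C^*$, we also have $\chi_\kappa(X_c)=\chi_\kappa(X_c^{\C^*})$. Therefore
\begin{align*}
\int_{\Gr_\gamma}\dist^2\,d\chi_\kappa&=\tr\big(\Cas\mid(M^+)^W\big)-\tr\big(\Cas\mid(M^-)^W\big),\\
\chi_\kappa(\Gr_\gamma)&=\dim(M^+)^W-\dim(M^-)^W.
\end{align*}
Now apply Theorem~\ref{thm:modulemean} to $M^+$ and to $M^-$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}[Coxeter slopes]
Let $\Phi$ be simply laced and $\nu=b/h$, so that $\sum_{\alpha\in\Phi^+}\|\ca\|^2=nh$. By~\eqref{eq:twsize},~\eqref{eq:coxeter} and Theorem~\ref{thm:slopemean},
\[\mathbb{E}(\size)=\frac{nb(b+h)}{24}-\frac{n(h+1)}{24}=\frac{n(b-1)(h+b+1)}{24}.\]
Here $M_\gamma$ is the irreducible spherical module~\cite{OY}. The eigenvalues of $\eu$ on its invariants are distributed as the centered exponents of $\prod_i(1-q^{b+e_i})/(1-q^{1+e_i})$, where the $e_i$ are the exponents of $W$~\cite{BEG}. Their second moment is $n(b-1)(h+b+1)/12$. Theorem~\ref{thm:variance} then gives
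\[\mathbb{V}(\size)=\frac{h^2}4\cdot\frac{b(h+b)}{30h}\cdot\frac{n(b-1)(h+b+1)}{12},\]
in agreement with Theorem~\ref{thm:tw}.
\end{example}

\begin{example}[Type $G_2$ at slope $1/3$]
Here $\Gr_\gamma$ consists of three rational curves through a common point, permuted cyclically by $A\cong\Z/3\Z$. We have $\dist^2=2/9$ at that point, and $\dist^2=14/9$ on the three remaining affine lines. Three positive coroots have squared length $2$, and three have squared length $6$. The stable formula reads
\[\frac12\Big(\frac29+\frac{14}9\Big)=\frac49\cdot\frac{24}{12}.\]
A nontrivial character $\kappa$ is trivial exactly on the long coroots. It sees only the affine lines, and its formula reads
\[\frac{14}9=\frac49\Big(\frac{6}{3}+\frac{18}{12}\Big).\]
\end{example}

\section{Open Problems}\label{sec:open}

\subsection{Inhomogeneous Elements}

The centralizer of any elliptic $\gamma$ determines a point of the building, so $\dist$ makes sense without homogeneity.

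\begin{openproblem}
Compute $\int_{\Gr_\gamma/A}\dist^2\,d\chi$ for every elliptic $\gamma$.
\end{openproblem}

By Remark~\ref{rem:sl}, Theorem~\ref{thm:branchmean} settles this in type $A$. One cannot simply replace $\nu$ by the valuation of $\alpha(\gamma)$ in each term of Theorem~\ref{thm:slopemean}. In Example~\ref{ex:4613}, that would predict a mean size of $91/12$ instead of $179/23$.

\subsection{Higher Moments}

Theorem~\ref{thm:branchmean} determines the mean of every statistic obtained by summing a function of the content over the boxes. It says nothing about products of such statistics.

\begin{openproblem}
Express the variance of $\size$ on $J(R)$ in terms of invariants of the link of $R$.
\end{openproblem}

\subsection{Combinatorial Models}

O.~Kivinen and C.-C.~Tsai write the weight polynomial of $J(R)$ as a sum over nested Dyck paths~\cite{KT}.

\begin{openproblem}
Attach a partition to each nested Dyck path so that every $\lambda$ occurs $\chi(\{M\in J(R):\lambda(M)=\lambda\})$ times, or show that this is impossible.
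\end{openproblem}

\end{document}
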